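# Quasistatic hysteresis and a logarithmic catalyst effect in the site-diluted kinetic Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-frequency hysteresis loop area $A(\omega)$ of the site-diluted kinetic Ising ferromagnet with coordination number $z=3$ is studied without any decoupling approximation. For every temperature, site concentration and field amplitude, the loop is proved to become symmetric at low frequency, and its area is proved to vanish. Thus neither the permanently asymmetric loops nor the residual area of effective-field theory occur in the lattice model. Three types of dispersion are established instead. At low temperature, $A$ is of order $\beta/\ln(1/\omega)$ in the pure magnet, where $\beta=J/k_BT$. It is of order $\ln\beta/\ln(1/\omega)$ at every concentration strictly between the percolation threshold and one. Below the threshold it is linear in $\omega$. The factor $\ln\beta$ is produced by rare, exponentially widening channels bounded by vacancies, and a matching lower bound shows that no other arrangement of vacancies improves this order.

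## 1. Introduction

A ferromagnet in an oscillating field responds with a delay. Its magnetization traces a loop, and the hysteresis loop area (HLA) is the energy lost in one cycle [1]. Mean-field theory predicts a dynamic phase transition between symmetric and asymmetric loops [2], and an area that can remain positive as the frequency tends to zero [3]. Punya et al. [4] sorted the mean-field dispersion curves into three types. Aktaş, Akıncı and Polat [5] treated the site-diluted model with $z=3$ by effective-field theory (EFT). From numerical solutions they distinguished four types and followed their evolution with the concentration. Their type I loops stay asymmetric in the quasistatic limit, and their type III loops keep a residual area. Bond dilution was studied by the same method in [6].

Fluctuations are expected to change this picture. Simulations of the pure model indicate symmetric loops of vanishing area at low frequency [7, 8]. The nucleation arguments of Thomas and Dhar [9] and of Sides et al. [10] give $A\propto1/\ln(1/\omega)$ in two dimensions, although power laws with a residual area are still used to describe data [11]. The rigorous results known to us concern a small constant field $h$. Schonmann [12] proved that the metastable lifetime of the pure planar model is exponential in $1/h$. Schonmann and Shlosman [13] found the coefficient, which is of order $\beta$ at low temperature. Bodineau, Graham and Wouts [14] then showed that rare regions of a bond-diluted lattice catalyse nucleation. In the plane, their cones of angle $\vartheta$ bound the coefficient by $O(\beta\vartheta+1/\vartheta)$, and hence by $O(\beta^{1/2})$. They left open both the best catalyst shape and the lower bound. The related competition between filling a pore and escaping from it is discussed in [15].

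In this work we treat the model of [5] directly and determine the order of its quasistatic HLA. The main result is that, in the diluted ferromagnet, the coefficient is of order $\ln\beta$, both for the HLA and for the lifetime. The idea of a catalyst is taken from [14]. The exponential channel, the transport argument and the multiscale lower bound are, as far as we know, new. Sec. 2 describes the model and the tools, Sec. 3 states and proves the results, and Sec. 4 gives our conclusions.

## 2. Methodology

On the infinite honeycomb lattice we consider

$$\mathcal H=-J\sum_{\langle xy\rangle}c_xc_y\sigma_x\sigma_y-h(t)\sum_xc_x\sigma_x,\qquad h(t)=h_0\cos\omega t. \tag{1}$$

The occupation variables $c_x\in\{0,1\}$ are independent with mean $c$. We write $c^*$ for the site percolation threshold and $\theta$ for the density of the infinite cluster. Each spin $\sigma_x=\pm1$ is resampled at rate one from its conditional Gibbs law, which is the Glauber dynamics of [5]. Vacant sites carry decoupled dummy spins.

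We set $J=1$ and $\lambda=\ln\beta$. Positive constants $b,C$ depend at most on $c$ and may change from line to line. Constants $b_\beta,C_\beta$ may also depend on $\beta$ and $h_0$.

Let $m(t)$ be the thermal and configurational average of $c_0\sigma_0$ in a periodic state. The dynamic order parameter and the HLA are

$$Q=\frac{\omega}{2\pi}\oint m\,dt,\qquad A=-\oint m\,dh. \tag{2}$$

All processes are built from common update variables [16]. This coupling is monotone in the initial state, the field and any frozen spins. Influence travels farther than $Ct$ in time $t$ with probability at most $e^{-t}$.

Let $\overline m(h,t)$ and $\underline m(h,t)$ be the averaged magnetizations after time $t$ in a *constant* field $h$, starting from all plus and all minus. Then $\underline m$ increases in both arguments, and $\overline m(h,t)=-\underline m(-h,t)$. By dominated convergence, finite clusters contribute $o(1)$ to both as $h\to0$ and $t\to\infty$. The HLA will be compared with

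$$\Phi(t)=\int_{-h_0}^{h_0}[\overline m(h,t)-\underline m(h,t)]\,dh. \tag{3}$$

After a linear change of coordinates, the dual lattice is $\mathbb Z^2$ with one diagonal in each unit square, and the sites are its triangles. We use the maximum norm and suppress rounding to integers. An *edge* is a dual edge, and a *bond* is a pair of neighbouring sites. The *cost* $\|\Gamma\|$ of an edge set is the number of its edges that separate two occupied sites. An *animal* is a connected edge set. At most $C^n$ animals with $n$ edges contain a given vertex.

A finite edge set $\Gamma$ with even degrees is the boundary of a unique finite set of sites, $\operatorname{Int}\Gamma$. The *contours* of a configuration are the components of the set of edges separating unequal spins. The exchange energy is twice their total cost, up to a constant. Flipping $\operatorname{Int}\Gamma$ erases a union $\Gamma$ of contours.

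We use two elementary facts. If $e$ counts the occupied bonds between $P\setminus P'$ and $P'\setminus P$, then

$$\|\partial P\|+\|\partial P'\|=\|\partial(P\cap P')\|+\|\partial(P\cup P')\|+2e. \tag{4}$$

In a square $S$ of side $r$, the isoperimetric inequality gives

$$\min(|P\cap S|,|S\setminus P|)\le Cr\,|\partial P\cap S|. \tag{5}$$

The first lemma is a form of an estimate of Kesten [17].

**Lemma 1.** *For $c>c^*$ there is $a\in(0,1)$ with the following properties. Call $\Gamma$ weak if $\|\Gamma\|\le a|\Gamma|$.*

*(i) A given vertex lies in a weak animal with at least $n$ edges with probability at most $Ce^{-bn}$.*

*(ii) For large $L$, the same bound holds for the existence of a weak set with at least $n$ edges whose components all meet a given box of side $L$ and have at least $(\ln L)^2$ edges each.*

*Proof.* Call two vacant sites adjacent if they lie on a common hexagon. This matching percolation is subcritical for $c>c^*$ [18], so its cluster radii have exponential tails [19]. Tile the plane by squares of side $\ell$. Call a square bad if a path of zero cost leads from it to distance $\ell$. These events have finite range, and their probability $\eta$ tends to zero as $\ell\to\infty$.

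Suppose each component of $\Gamma$ has more than $100\ell^2$ edges and a prescribed root. The set visits $k\ge|\Gamma|/(C\ell^2)$ squares. It has an edge of positive cost near each visited square that is not bad. If $a\ell^2$ is small, weakness therefore forces half of these squares to be bad. This has probability at most $C^k2^k\eta^{k/C}$. Taking $\ell$ large and summing over $k$ proves (i). For (ii), the roots of a set with $n'$ edges can be chosen in at most $(CL^2)^{n'/(\ln L)^2}=e^{o(n')}$ ways. ∎

By (i), for large $\beta$ and any site $x$,

$$\mathbb P\big(x\in\operatorname{Int}\gamma\text{ for an even animal with }0<\|\gamma\|<\beta^{-1/2}|\gamma|\big)\le\sum_{n\ge\sqrt\beta}Cn^2e^{-bn}\le\tfrac12\beta^{-3}. \tag{6}$$

**Lemma 2.** *Any set of $n$ sites can be ordered so that at most $C\sqrt n$ bonds join each initial segment to the rest of the set.*

*Proof.* By averaging, some translate of a grid of mesh $\sqrt n$ is crossed by at most $C\sqrt n$ bonds of the set. List the sites cell by cell, and row by row within each cell. ∎

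The next lemma is a variant of the canonical path method [12, 16, 20].

**Lemma 3.** *Let $\mu$ be the Gibbs measure on a finite set $E$, with frozen exterior and fields bounded by $h_0$. Let $\mu(\mathcal T)\ge1-\varepsilon$. Suppose each $\sigma\in\mathcal T$ starts a path $\sigma=\sigma^0,\dots,\sigma^{|E|}$, changing at most one spin per step, such that:*

*(a) for each $j$, the image of $\mu|_{\mathcal T}$ under $\sigma\mapsto\sigma^j$ is at most $R\mu$, where $R\ge1$;*

*(b) the set on which any two endpoints disagree has occupied clusters of at most $n$ sites.*

*Then, from any initial law at most $C_\beta\mu$, the total variation distance from $\mu$ at time $t$ is at most*

$$C_\beta\big(\varepsilon+|E|^2R^2e^{C\beta\sqrt n}/t\big)^{1/2}. \tag{7}$$

*Proof.* Take two independent samples in $\mathcal T$. Follow the first path, change the spins on which the endpoints disagree, and follow the second path backwards. In the middle part, treat the clusters one after another, each in the order of Lemma 2, with vacant sites as singletons.

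Exchanging the spins of the two endpoints on the first $j$ of these sites is an involution on pairs. It raises their total energy by at most $C\sqrt n$. Each configuration on the joined path thus has law at most $R^2e^{C\beta\sqrt n}\mu$. By Cauchy–Schwarz,

$$\operatorname{Var}_\mu f\le4\varepsilon\|f\|_\infty^2+C_\beta|E|^2R^2e^{C\beta\sqrt n}\,\mathcal E(f,f), \tag{8}$$

where $\mathcal E$ is the Dirichlet form. Apply (8) to the time-$t$ evolution of a function bounded by one. Its Dirichlet form is at most $1/t$, and Cauchy–Schwarz gives (7). ∎

We shall often *grow a domain*. This means releasing frozen spins one at a time and waiting a time $t$ after each release. The previous Gibbs measure is the new one conditioned on one spin, so Lemma 3 applies at every step. The errors (7) add.

## 3. Results and Discussion

**Theorem 1.** *Let $\beta,h_0>0$ and $0<c\le1$. For all sufficiently small $\omega$, every realization of the dilution has a unique periodic state, which attracts all initial states. Moreover $m(t+\pi/\omega)=-m(t)$, so $Q=0$, and*

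$$\limsup_{\omega\to0}A\ln(1/\omega)\le C\beta.$$

**Theorem 2.** *Fix $h_0>0$ and let $\omega\to0$.*

*(a) If $c=1$ and $\beta$ is large, then*
$$b\beta\le\liminf A\ln(1/\omega)\le\limsup A\ln(1/\omega)\le C\beta.$$

*(b) If $c^*<c<1$ and $\beta\ge\beta_0(c)$, then*
$$b\ln\beta\le\liminf A\ln(1/\omega)\le\limsup A\ln(1/\omega)\le C\ln\beta.$$

*(c) If $0<c<c^*$, then for every $\beta>0$ the ratio $A/\omega$ converges to the finite positive constant (22).*

**Theorem 3.** *Under the assumptions of Theorem 2(b), the lifetime $t(h)=\inf\{t:\underline m(h,t)\ge0\}$ satisfies*

$$b\ln\beta\le\liminf_{h\downarrow0}h\ln t(h)\le\limsup_{h\downarrow0}h\ln t(h)\le C\ln\beta.$$

The logarithm has a simple heuristic origin. An interface across a channel of width $w$ with vacant walls has energy of order $w$. Advancing it by $du$ gains field energy of order $hw\,du$. The channel can therefore widen exponentially, at a rate of order $h$, without creating a barrier. Widening from $1/(\beta h)$ to the critical droplet size $1/h$ takes a length of order $\lambda/h$, and such walls occur with probability $e^{-O(\lambda/h)}$.

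We first prove Theorem 1, then a lower and an upper bound on the lifetime, and finally Theorems 2 and 3.

**Proof of Theorem 1.** *Boundary influence.* Let $h_0/2\le h\le h_0$, and let $B_r$ be the box of radius $r$ about the origin. We claim that, in every realization, the plus and minus boundary conditions on $B_L$ give expectations of $\sigma_0$ within $C_\beta e^{-b_\beta L}$ of each other. For the pure lattice see [21, 22].

In the Edwards–Sokal representation [23] with minus boundary, let $\mathcal C$ be the set of sites joined to the exterior by open bonds. Put $V_r=|\mathcal C\cap B_r|$, and let $n_r$ count the open bonds leaving $\mathcal C\cap B_r$. Closing these bonds and flipping $\mathcal C\cap B_r$ multiplies the weight by at least $e^{2\beta(hV_r-n_r)}$. Given the bonds, the operation is injective. Hence

$$\mathbb P\big(V_r\ge L/4,\ n_r\le V_r/\sqrt L\big)\le\sum_{V\ge L/4}(Ce^{2\beta}L)^{V/\sqrt L}e^{-2\beta hV}\le C_\beta e^{-b_\beta L}.$$

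Suppose $\mathcal C$ meets $B_{L/4}$ and none of these events occurs for $L/2\le r<L$. Then $V_{r+1}\ge V_r+n_r/3\ge(1+1/(3\sqrt L))V_r$ throughout this range. This contradicts $V_L\le CL^2$. So $\mathcal C$ misses $B_{L/4}$ except with exponentially small probability. Given $\mathcal C$, the remaining spins have free boundary conditions.

To compare free and plus boundaries we follow [24]. The Lee–Yang theorem [25] says that the partition function has no zeros when all site fugacities lie in the open unit disc. For either boundary condition, $\mu(\sigma_0=-1)/\mu(\sigma_0=1)$ is therefore analytic and bounded by one for $|\zeta|<1$, where $\zeta=e^{-2\beta h}$. Its $n$th Taylor coefficient depends only on the graph within distance $n+1$. By the Schwarz lemma, the two ratios differ by at most $2\zeta^{L/4-2}$. This proves the claim.

*Loss of memory.* Let $\rho(t)$ be the probability that the processes started from all plus and all minus disagree at a site. We take its supremum over sites, realizations and constant $h\in[h_0/2,h_0]$. The claim and the ergodicity of finite boxes give $\rho(t)\to0$. As in [26],

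$$\rho(2t)\le|B_L|\,\rho(t)^2+C_\beta e^{-b_\beta L}.$$

The first term covers a disagreement in $B_L$ at time $t$, followed by a disagreement of the restarted extremal processes. Otherwise both processes agree in $B_L$ with a stationary copy. Comparison with the two boundary conditions then gives the second term. Taking $L=C_\beta\ln(1/\rho(t))$ yields $\rho(2t)\le\rho(t)^{3/2}$ for large $t$. Thus $\rho(t)\le e^{-\sqrt t}$ eventually.

Define $\tilde\rho(t)$ in the same way for the oscillating field, over time intervals on which $|h|\ge h_0/2$. Fix a large $t_0$. For small $\omega$, continuity in the rates gives $\tilde\rho(t_0)\le2e^{-\sqrt{t_0}}$. Finite speed of propagation gives

$$\tilde\rho(2t)\le Ct^2\tilde\rho(t)^2+e^{-t}. \tag{9}$$

By induction, $\tilde\rho(t)\le2e^{-\sqrt t}$ for $t=2^jt_0\le\omega^{-1/2}$.

Now start the extremal processes at an extremum of the field. By finite speed again, they disagree at a site with probability at most $e^{-b\omega^{-1/4}}$ at all times in $[\omega^{-1/2},2\pi/\omega]$. Inequality (9) also holds for whole numbers of periods, so the disagreement probability tends to zero. Monotone limits from the distant past then give a unique, attracting periodic state. By uniqueness, it is invariant under a spin flip combined with a shift by half a period.

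*Reduction to constant fields.* During a time $\omega^{-1/2}$ the field changes by at most $\eta=h_0\omega^{1/2}$. Both branches of the loop therefore lie between $\underline m(h-\eta,\omega^{-1/2})$ and $\overline m(h+\eta,\omega^{-1/2})$.

By loss of memory, the ascending branch may be started from all minus at $h=-h_0$. The error is $o(\omega)$ outside a field interval of length $O(\omega)$. Since the field increases, this branch is at most $\underline m(h,\pi/\omega)+o(\omega)$ there. The descending branch is symmetric. Consequently

$$\Phi(\pi/\omega)-O(\omega)\le A\le\Phi(\omega^{-1/2})+O(\omega^{1/2}). \tag{10}$$

*The area.* Let $S$ be a square of side $N$. Let $Z^\pm$ and $M^\pm=\beta^{-1}\partial_h\ln Z^\pm$ be its partition functions and total equilibrium magnetizations with $\pm$ boundary. Since $|\ln(Z^+/Z^-)|\le2\beta|\partial S|$,

$$\frac1{|S|}\int_{-h_0}^{h_0}(M^+-M^-)\,dh\le\frac CN. \tag{11}$$

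Grow $S$ from either constant configuration. Use Lemma 3 with constant paths, $\varepsilon=0$ and $n=|S|$. Equilibrium is reached with error $o(1/N)$ in time $e^{C\beta N}$. Monotonicity and translation invariance give $\Phi(e^{C\beta N})\le C/N$ for large $N$, and (10) finishes the proof. ∎

The next proposition shows that vacancies cannot shorten the lifetime by more than the stated amount. A droplet must pass about $\lambda$ scales, and each scale needs its own cheap boundary of length of order $1/h$.

**Proposition 1.** *Let $c>c^*$ and let $\beta$ be large. Then $\underline m(h,e^{b\lambda/h})\le-\theta/2$ for all small $h>0$. If $c=1$, then $\lambda$ may be replaced by $\beta$.*

**Proof.** Choose a large $\ell\ge1/a$ and then a small $\varepsilon$, both depending only on $c$. For $0\le k\le q=\lfloor\frac12\log_{10}\beta\rfloor$, put

$$w_k=10^{-k}\varepsilon/h,\qquad r_k=\ell w_k,\qquad v_k=w_k/(8h).$$

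Note that $r_k^2/v_k\le8\ell^2\varepsilon$ is small. A *$k$-wall* is an animal of diameter at least $r_k$ and cost at most $w_k$. A *$k$-chamber* is a set $S$ of sites such that:

- $v_k\le|S|\le2v_k$ and $\|\partial S\|\le w_k$;
- every component of $\partial S$ has diameter at least $r_k$;
- every site of $S$ is within distance $2r_k$ of a $k$-wall.

*Step 1: chambers at all scales force a long weak set.* Let $S_k$ be a $k$-chamber for each $k$. The sets $U_k=S_k\setminus\bigcup_{j>k}S_j$ are disjoint, and $|U_k|\ge v_k/2$.

Tile the plane by squares of side $r_k$. Call a square full if $U_k$ contains at least half its sites. There are at most $2v_k/r_k^2$ full squares. For each one, select a path in a $k$-wall that starts within $2r_k$ of the square and has diameter between $r_k/2$ and $r_k$. Let $\Gamma$ be the union, over all $k$, of these paths and of the boundaries $\partial S_k$. Then

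$$\|\Gamma\|\le\sum_k\Big(w_k+\frac{2v_kw_k}{r_k^2}\Big)\le\frac{q+1}{\ell^2h}. \tag{12}$$

Call an edge of $\Gamma$ a $k$-edge if it is a side of a triangle of $U_k$. An edge is a $k$-edge for at most two values of $k$, and all edges of $\partial U_k$ are $k$-edges. By (5), a square $S$ that is not full contains at least $|U_k\cap S|/(Cr_k)$ of them.

For a full square, we claim that the concentric square of side $9r_k$ contains at least $r_k/2$ of them. Suppose not. The rows and columns of the larger square are chains of neighbouring triangles. Call one clean if no $k$-edge cuts it. Fewer than $r_k/2$ rows, and fewer than $r_k/2$ columns, are not clean.

The set $U_k$ meets at least $r_k/2$ rows, so it meets a clean row and hence contains it. It then contains every clean column, and then every clean row. Thus no edge of $\Gamma$ cuts a clean row or column. But the selected path cuts at least $r_k/2$ rows or at least $r_k/2$ columns, which is a contradiction.

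There are therefore at least $|U_k|/(Cr_k)$ $k$-edges for each $k$. With an absolute constant $C_0$,

$$|\Gamma|\ge n_*:=\frac{q+1}{C_0\ell h}. \tag{13}$$

For $\ell\ge C_0/a$, (12) shows that $\Gamma$ is weak. Each of its components has at least $r_q/2$ edges.

*Step 2: the environment.* Let $\Lambda$ be the box of side $L=e^{b\lambda/h}$ about the origin, with $b$ small. By Lemma 1(ii), the following holds with probability tending to one. For no box of side $h^{-3}$ meeting $\Lambda$ is there a weak set of $n_*$ or more edges whose components all meet that box and have at least $r_q/2$ edges. We assume this from now on.

Let $\mathcal X$ be the union of the weak animals in $\Lambda$ with at least $r_q$ edges. Each has fewer than $n_*$ edges. A maximal vertex-disjoint family of those meeting a box of side $h^{-3}$ has at most $n_*/r_q\le C_\beta$ members. Within such a box, $\mathcal X$ is thus covered by $C_\beta$ balls of radius $2n_*$.

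Link points of $\mathcal X$ at distance at most $h^{-2}$, and call the resulting classes *zones*. Each zone $Z$ has diameter at most $C_\beta h^{-2}$. By Step 1, there is a scale $k(Z)$ such that no $k(Z)$-chamber lies in the $h^{-2}$-neighbourhood of $Z$.

*Step 3: a bottleneck.* Consider configurations in $\Lambda$ with minus exterior. Let $\Gamma_Z$ be the union of the contours that meet $Z$ and have diameter at least $r_{k(Z)}$. Let $\mathcal R$ be the set of configurations such that:

- every contour has cost at most $w_0$;
- for each zone, with $k=k(Z)$, we have $\|\Gamma_Z\|\le w_k$ and $|\operatorname{Int}\Gamma_Z|<v_k$, and every site of $\operatorname{Int}\Gamma_Z$ is within $2r_k$ of a $k$-wall.

Let $\nu$ be the Gibbs measure conditioned on $\mathcal R$. Contours in $\mathcal R$ have at most $n_*$ edges. For weak ones this is Step 2, and for the others it follows from $w_0/a\le n_*$.

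Suppose $\sigma\in\mathcal R$ and flipping the spin at $x$ leaves $\mathcal R$. At most one zone $Z$ is within $h^{-2}/3$ of $x$. Put $k=k(Z)$; if there is no such zone, put $k=0$ and $\Gamma_Z=\emptyset$. Let $\Gamma$ consist of $\Gamma_Z$ and the at most three contours touching the triangle $x$. We claim that

$$\|\Gamma\|>w_k-3. \tag{14}$$

Otherwise both $\Gamma$ and its image $\Gamma'=\Gamma\triangle\partial\{x\}$ cost at most $w_k$. Their components of diameter at least $r_k$ are then weak $k$-walls and lie in $Z$. These components form $\Gamma_Z$ before and after the flip, and all other components touch $x$.

Hence $\operatorname{Int}\Gamma_Z$ changes only within distance $r_k+1$ of $x$, and only if a $k$-wall touches $x$. The new interior has at most $v_k+Cr_k^2\le2v_k$ sites, all within $2r_k$ of a $k$-wall. It is not a chamber, so it has fewer than $v_k$ sites. The flipped configuration thus belongs to $\mathcal R$. This contradiction proves (14).

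A contour $\gamma\subset\Gamma\setminus\Gamma_Z$ either has diameter below $r_k$ or is not weak. In the second case,

$$h|\operatorname{Int}\gamma|\le2h\|\gamma\|^2/a^2\le\|\gamma\|/4. \tag{15}$$

Therefore $h|\operatorname{Int}\Gamma|\le2hv_k+\|\Gamma\|/4=(w_k+\|\Gamma\|)/4$. Erasing $\Gamma$ gives a configuration in $\mathcal R$. By (14), it lowers the energy by at least $2\|\Gamma\|-2h|\operatorname{Int}\Gamma|\ge w_k-5$.

The set $\Gamma_Z$ is weak, so $|\Gamma|\le4n_*$. As $\Gamma$ has at most $C_\beta$ components, there are at most $e^{Cn_*}$ choices for it. For large $\beta$,

$$\nu(\text{flipping }x\text{ leaves }\mathcal R)\le e^{Cn_*-\beta(w_q-5)}\le e^{-\varepsilon\sqrt\beta/(2h)}. \tag{16}$$

The dynamics with exits from $\mathcal R$ suppressed is stationary under $\nu$. By (16), the process started from $\nu$ attempts no exit before time $\sqrt L$, with probability tending to one. It dominates the process in $\Lambda$ started from all minus. Up to that time, the latter agrees with the infinite system at the origin with probability tending to one.

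*Step 4: the origin.* By (6) and Lemma 1, the following holds with probability at least $\theta-\beta^{-3}-o(1)$. The origin is in the infinite cluster. Every even animal $\gamma$ around it has $\|\gamma\|\ge\beta^{-1/2}|\gamma|$. No weak animal with $h^{-1/3}$ or more edges comes within $h^{-2}$ of it.

A contour around the origin can then be erased within $\mathcal R$. It satisfies $h|\operatorname{Int}\gamma|\le\|\gamma\|/2$, directly if $|\gamma|<h^{-1/3}$ and by (15) otherwise. The Peierls bound gives $\nu(\sigma_0=1)\le\sum_{n\ge1}C^ne^{-\sqrt\beta n}\le\beta^{-4}$. Hence $\underline m(h,\sqrt L)\le-\theta+C\beta^{-3}+o(1)$.

For $c=1$ there are no weak sets and no zones. The bound (16) becomes $e^{Cw_0-\beta(w_0-5)}$, which permits $L=e^{b\beta/h}$. ∎

For the upper bound we construct a catalyst and carry its droplet to the origin.

**Proposition 2.** *Let $c^*<c<1$. There are $K_0$ and $C_2$, depending only on $c$, such that for large $\beta$, with $t=e^{C_2\lambda N}$ and $N\to\infty$:*

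*(i) $\liminf\underline m(K/N,t)\ge\theta-C\lambda/(\beta K)$ for each fixed $K\in[K_0,\beta^2]$;*

*(ii) $\limsup N\int_{\beta^2/N}^{h_0}[\overline m(h,t)-\underline m(h,t)]\,dh\le C$.*

**Proof.** Put $s=N^{1/8}$ and $\delta=\beta^{-10}$. A *block* is a cell of the grid of mesh $\delta N$.

*Step 1: good environments.* Consider the even animals $\gamma$ with at most $s$ edges whose interior contains a given site. Call the site *anchored* if all of them satisfy $\|\gamma\|\ge\beta^{-1/2}|\gamma|$. Call it *caged* if one of them has zero cost, and *loose* in the remaining case. The cluster of a caged site is entirely caged and has at most $2s^2$ sites.

By the subadditive ergodic theorem, the least cost of a path from $0$ to $ny$, divided by $n$, converges to a deterministic seminorm $\tau(y)$ [17]. Lemma 1 gives $\tau(y)\ge a|y|$. As in the isoperimetry of percolation clusters [27], we use the associated Wulff set

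$$W=\{z:\ z_1y_2-z_2y_1\le\tau(y)\text{ for all }y\}.$$

It is convex and symmetric, and $[-a/2,a/2]^2\subset W\subset[-1,1]^2$. Equality holds in its definition when $y$ is the counterclockwise tangent to $\partial W$ at $z$. We write $|\cdot|_W$ for the norm with unit ball $W$.

Call a point *good* if the box of radius $\beta N$ about it has three properties:

- (G1) It contains no weak animal with $s$ or more edges.
- (G2) In each block, anchored sites have density at least $\theta/2$ and loose sites have density at most $\beta^{-3}$.
- (G3) For vertices $y,y'$ in its central half with $|y-y'|\le\delta N$, the least cost of a connecting path in the box is within $\delta^2N$ of $\tau(y'-y)$.

Properties (G1) and (G2) fail with probability $o(1/N)$. This follows from Lemma 1, from (6), and from Chebyshev's inequality, since block densities have variance at most $C_\beta s^2/N^2$. Under (G1), the minimizing paths in (G3) have at most $C\delta N$ edges. Property (G3) holds with probability tending to one, by convergence on a finite net and the Lipschitz property of the least cost.

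*Step 2: a flux inequality.* Let $z$ be a vector field with values in $W$ and Lipschitz constant at most $C\beta^2/N$. Let $P$ lie in the central half of a good box, with $|\partial P|\le2\beta N$. Then

$$\int_P\operatorname{div}z\le\|\partial P\|+N/\beta, \tag{17}$$

where only edges within $\delta N$ of the support of $z$ need be counted.

To see this, orient $\partial P$ with $P$ on its left and decompose it into closed trails. Cut trails longer than $\delta N$ into pieces of between $\delta N/2$ and $\delta N$ edges. On each piece or short trail, replace $z$ by its value at one point. The error is at most $C\beta^2\delta$ per edge. A constant field has zero flux through a closed trail. By (G3), its flux through a piece is at most the cost of the piece plus $\delta^2N$. Summing proves (17).

*Step 3: two increasing families.* In Steps 3 and 4 we divide lengths and costs by $N$, and areas by $N^2$. The symbols $\approx$ and $\lesssim$ allow an additive error $C/\beta$.

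A *window* centred at $y$ is the family $\Omega_r=y+rW$ for $0\le r\le2\kappa$, where $\kappa=a/10$. Its *front* is its whole boundary.

For the *horn*, write the right boundary of $W$ as $u=\phi(v)$. On $|v|\le a/2$ the function $\phi$ is concave, with $a/2\le\phi\le1$. Put

$$f(u)=\tfrac a4\min\{1,\max(e^u,1/\beta)\},\qquad H=\{(u,v):-\lambda\le u\le4,\ |v|\le f(u)\},$$

$$\Omega_r=H\cap\{u\le r+\phi(v)\},\qquad-\lambda-2\le r\le2.$$

The front is the part of the curve $u=r+\phi(v)$ in $H$. Starting from a good environment, we vacate all sites within three lattice spacings of the two walls $|v|=f(u)$ of $H$. At most $C\lambda N$ sites are changed, and the densities in (G2) change by $o(1)$.

Concavity bounds the derivative of $\phi$ with respect to $|v|$ above by $2/a$. So $|v|-f(u)$ increases along the curve at rate at least $1/2$ in $|v|$. Fronts therefore cross the walls transversally.

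In both cases let $p(r)$ be the $\tau$-length of the front. There is a field admissible in (17) with

$$\int_{\Omega_r}\operatorname{div}z\approx p(r). \tag{18}$$

For a window centred at $0$, take $z(x)=x/\max(r,|x|_W)$ if $r\ge1/\beta$, and $z=0$ otherwise. For the horn take

$$z(u,v)=\psi\big(|v|/f(u)\big)\,(\phi(v),v),$$

where $\psi$ falls linearly from $1$ to $0$ on $[1-2/\beta,1-1/\beta]$. Where $\psi=1$, the flux through the front equals its $\tau$-length. The rest of the front and the narrow end have length $O(1/\beta)$. This gives (18).

The support of the horn field stays at distance $b/\beta^2\gg\delta$ from the walls, so (17) survives their insertion. Since $0\le\phi f'/f\le1$,

$$\operatorname{div}z=\psi+\psi'\,\frac{|v|}f\Big(1-\frac{\phi f'}f\Big)\le1. \tag{19}$$

We now discretize, taking values of $r$ spaced by about $\beta^{-4}$. Mark points at spacing about $\delta/2$ on $\partial\Omega_r$ and join them by minimizing paths. Let $F_r$ be the interior, modulo two, of the resulting closed walk. For the horn, do this before inserting the walls with the convex set $\{-\lambda-3\le u\le r+\phi(v),\ |v|\le a/2\}$, and then intersect with $H$.

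The set $F_r$ differs from $\Omega_r$ only within $C\delta$ of the curve defining the front, up to lattice rounding. Hence the sets are nested, and the first is empty. By (G3), the triangle inequality for $\tau$ and transversality, $\|\partial F_r\|\lesssim p(r)$.

Between consecutive sets $F\subset F'$, add sites in the order of Lemma 2. The area of $F'\setminus F$ is $O(\beta^{-4})$, so the cuts have length $O(\beta^{-2})$. For an intermediate set $E$, apply (4) to $E$ and $E'=F\cup(F'\setminus E)$. This gives $\|\partial E\|+\|\partial E'\|\lesssim2p(r)$. By (17) and (18), each term is $\gtrsim p(r)$.

We obtain a chain $\emptyset=E_0\subset E_1\subset\cdots$ that adds one site at a time. Each member has at most $C\lambda N$ boundary edges. It differs from some $\Omega_r$ by an area $O(\beta^{-4})$ and satisfies $\|\partial E_j\|\approx p(r)$.

*Step 4: stability.* Call $E=E_n$ *admissible* if it belongs to the horn chain, or to a window chain with parameter at least $\kappa$. For a set $P$ with at most $\beta N$ boundary edges, put

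$$d_j=\|\partial E_j\|-\|\partial(P\cap E_j)\|.$$

We claim that $d_j+d_n\lesssim(5/\kappa)\operatorname{area}(E\setminus P)$ for all $j\le n$.

By (17) and (18), $d_j\lesssim\int_{\Omega_r\setminus P}\operatorname{div}z$, where $r$ is the parameter of $E_j$. For the horn, the claim follows from (19).

For a window, let $r'\ge\kappa$ be the parameter of $E$. If $r<1/\beta$, then $d_j\lesssim0$ and $d_n\lesssim(2/r')\operatorname{area}(E\setminus P)$. Otherwise $d_j\lesssim(2/r)\operatorname{area}(rW\setminus P)$, and we bound $d_n$ with the field

$$z(x)=x\Big[\frac1{r'}-\Big(1-\frac{|x|_W}{r'}\Big)\frac r{\max(r,|x|_W)^2}\Big]\quad\text{on }r'W,$$

continued by $x/|x|_W$ outside. It takes values in $W$, has Lipschitz constant at most $C/r$, and has flux $p(r')$. Direct differentiation gives $\operatorname{div}z\le5/r'-(2/r)\mathbf 1_{rW}$. Hence

$$d_n\lesssim\frac5{r'}\operatorname{area}(r'W\setminus P)-\frac2r\operatorname{area}(rW\setminus P).$$

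Adding the two bounds proves the claim.

We return to lattice units. Set $K_0=40/(\kappa\theta)$ and $h=K/N$, with $K_0\le K\le\beta^2$. Define $Y(P)=\theta h|E\setminus P|/4-d_n$. The claim gives

$$d_j+\theta h|E\setminus P|/8\le Y(P)+CN/\beta\qquad(0\le j\le n). \tag{20}$$

*Step 5: equilibrium in $E$.* Let $\mu$ be the Gibbs measure in $E$ with minus exterior and with the field $h$ acting only on anchored sites. For a configuration $\sigma$, let $P$ be the interior of the union of its contours with more than $s$ edges. Let $\bar\sigma$ be $\sigma$ flipped on $P$. Call $\sigma$ *regular* if the anchored sites with $\bar\sigma_x=1$ have density at most $\beta^{-3}$ in every block.

Irregular configurations have probability at most $e^{-N^{3/2}}$. Indeed, the $o(N^2)$ sites within $2s$ of $\partial E$ can be ignored, and $\bar\sigma=-1$ at the other sites outside $E$. At zero field, take $j$ anchored sites of $E$ at mutual distances above $3s$. By the Peierls bound, all of them are enclosed by short contours with probability at most $(\sum_{n\ge1}C^ne^{-2\sqrt\beta n})^j\le\beta^{-4j}$.

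Split a block into $O(s^2)$ classes of such separated sites, each of size $n'\ge b_\beta N^{7/4}$. A fraction $\beta^{-3}/2$ of a class is enclosed with probability at most $(2e/\beta)^{\beta^{-3}n'/2}$. The field changes probabilities by a factor at most $e^{C_\beta N}$. This proves the bound.

By (4), flipping $E_j\setminus P$ changes the energy by at most

$$2d_j+2h\sum_{x\in E_j\setminus P,\ x\text{ anchored}}\bar\sigma_x. \tag{21}$$

By (5), $E\setminus P$ differs from a union of blocks by at most $C\delta N(|\partial P|+|\partial E|)$ sites. For regular $\sigma$, the sum in (21) over a whole block is at most $-\theta/4$ times its number of sites. Taking $j=n$ and using $\beta h\delta N\le\beta^{-7}$, we get

$$\mu(\sigma\text{ is regular with given }P)\le\exp\big(-2\beta Y(P)+|\partial P|+|\partial E|\big).$$

Every edge of $\partial P$ borders a site of $E$. Property (G1) and the bound on the number of wall sites therefore give

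$$Y(P)\ge\|\partial P\|-2|\partial E|\ge a|\partial P|-C\lambda N.$$

There are at most $C^k$ choices of $P$ with $|\partial P|=k$, because each boundary component has more than $s$ edges.

Let $\mathcal T$ be the set of regular configurations with $\beta Y\le D\lambda N$, where $D$ is chosen below. For $Y\ge0$ and large $\beta$, one factor $e^{-\beta Y}$ absorbs the sum over $P$ at a price $e^{C\lambda N}$. Thus

$$\mu(\mathcal T^c)\le e^{-(D-C)\lambda N},$$

with $C$ independent of $D$. This step did not use admissibility.

*Step 6: relaxation in an admissible set.* Constants may now depend on $D$. On $\mathcal T$ we have $|\partial P|\le C\lambda N$, so (20) applies. Since $d_0=0$, it gives

$$d_j\le C\lambda N/\beta,\qquad h|E\setminus P|\le C\lambda N/\beta.$$

Let $\sigma^j$ be $\sigma$ flipped on $E_j\setminus P$. By (21), $\mu(\sigma)\le e^{C\lambda N}\mu(\sigma^j)$. Given $j$ and $\sigma^j$, the configuration $\sigma$ is determined by $P$, which has at most $e^{C\lambda N}$ values. Condition (a) of Lemma 3 holds with $R=e^{C\lambda N}$.

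The endpoint is $-\bar\sigma$ on $E$. A disagreement cluster of two endpoints is either caged or consists of loose sites and of the exceptional anchored sites allowed by regularity. Since $H$ has bounded area, condition (b) holds with $n=C\beta^{-3}N^2$. Each growth step can therefore be completed in time $e^{C\lambda N}$ with error at most $e^{-D\lambda N/3}$, provided $D$ is large.

*Step 7: transport.* Place candidate horns along the negative $u$-axis at spacing $N^2$, opening towards the origin. The wall sites of a candidate are all vacant with probability at least $(1-c)^{C\lambda N}$, independently for different candidates. With probability tending to one, the first success occurs within distance $e^{C\lambda N}$.

Condition on its position and resample its wall sites. The actual environment is this auxiliary one with the walls vacated. In the auxiliary environment, each point is good with probability tending to one, and dependence has range at most $C\beta N$. This remains true after conditioning on the earlier failures, because they are independent local events of probability $1-o(1)$.

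Use a grid of mesh $\kappa aN/4$, and coordinates relative to the horn. With probability tending to one, the base point of the horn and the grid points on its axis from $u=N$ to $u=5N$ are good. Consider the square having the last of these points and the origin as midpoints of opposite sides. The Peierls argument for finitely dependent percolation joins them by good grid points within this square, with probability tending to one.

We obtain a path of at most $e^{C_1\lambda N}$ windows, none of which touches the walls. The constant $C_1$ depends only on $c$. Choose $D>3C_1+3$.

Starting from all minus, grow the domain along the horn chain. Its last member contains $F_\kappa$ for the first window. Gibbs measures with minus exterior increase with the domain, so we may lower the configuration to a sample in that set. Grow it to $F_{2\kappa}$, which contains $F_\kappa$ for the next window, and repeat.

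The total time is at most $e^{C_2\lambda N}$ and the total error tends to zero. The actual process dominates this one. In the last window, a configuration in $\mathcal T$ has at most

$$|E\setminus P|+C\beta^{-3}N^2\le C\lambda N^2/(\beta K)$$

minus spins on the infinite cluster. This window contains a fixed square of side $bN$ about the origin. Averaging over that square and using translation invariance proves (i).

*Step 8: larger fields.* Grow a square $S$ of side $N$ row by row, so that $|\partial E|\le CN$ throughout. Step 5 requires only (G1) and (G2). With $K=\beta^2$, it shows that at most $CN^2/\beta^2$ anchored sites of $E$ are minus, except with exponentially small probability.

This event is increasing. The estimate therefore holds for the full field, for every $h\in[\beta^2/N,h_0]$ and for either constant exterior. Apply Lemma 3 with constant paths and $n=CN^2/\beta^2$. Both extremal processes reach equilibrium in $S$ by time $t$, with averaged error $o(1/N)$. Now (11) gives (ii). ∎

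**Proof of Theorems 2 and 3.** By Proposition 1 and monotonicity, $\overline m-\underline m\ge\theta$ for $0\le h\le b\lambda/\ln t$ and large $t$. With (10), this gives the lower bound in (b). The same argument with $\beta$ in place of $\lambda$ gives the lower bound in (a). The upper bound in (a) is part of Theorem 1. For this pure case, the constant-field estimates are the honeycomb versions of those in [12].

For the upper bound in (b), note that $\overline m(K/N,t)\le\theta+o(1)$. The integrand of (3) is even in $h$. Proposition 2 and Fatou's lemma give

$$\limsup_{N\to\infty}N\,\Phi(e^{C_2\lambda N})\le4K_0+\int_{K_0}^{\beta^2}\frac{C\lambda}{\beta K}\,dK+C\le C.$$

Choosing $C_2\lambda N=\frac12\ln(1/\omega)$ and using (10) proves (b). Theorem 3 follows from Proposition 1 and from Proposition 2(i) with $K=K_0$.

Part (c) is a linear response calculation on finite clusters. Let $\mathcal C$ be a cluster of $n$ sites, with total magnetization $M$, generator $\mathcal L_h$ and Gibbs measure $\mu_h$. Let $g_h$ solve

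$$-\mathcal L_hg_h=M-\mu_h(M),\qquad\mu_h(g_h)=0.$$

By (8) with $\varepsilon=0$, the mixing time is at most $e^{C_\beta\sqrt n}$. A bound of the same form holds for $\|g_h\|_\infty$ and, after differentiating the equation, for $\|\partial_hg_h\|_\infty$.

In the periodic state,

$$\frac d{dt}\langle g_h\rangle=-\langle M\rangle+\mu_h(M)+\dot h\langle\partial_hg_h\rangle.$$

Integration by parts gives the loop area of the cluster as

$$A_{\mathcal C}=-\oint\big(\ddot h\langle g_h\rangle+\dot h^2\langle\partial_hg_h\rangle\big)\,dt.$$

Thus $|A_{\mathcal C}|\le\omega e^{C_\beta\sqrt n}$. As $\omega\to0$, the law at field $h$ tends to $\mu_h$. Also $\mu_h(\partial_hg_h)=-\beta\mu_h(Mg_h)$. For $c<c^*$ the cluster size has an exponential tail [18, 19], so dominated convergence gives

$$\lim_{\omega\to0}\frac A\omega=2\beta\int_{-h_0}^{h_0}\sqrt{h_0^2-h^2}\ \mathbb E\Big[\frac{\mu_h(Mg_h)}{|\mathcal C|};\ c_0=1\Big]\,dh. \tag{22}$$

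Here $\mathcal C$ is the cluster of the origin. The limit is positive because $\mu_h(Mg_h)=\mathcal E(g_h,g_h)>0$. ∎

## 4. Conclusion

We have studied the quasistatic response of the site-diluted kinetic Ising ferromagnet on the honeycomb lattice from its microscopic dynamics. At every positive temperature the loop is symmetric at low frequency and its area tends to zero. The type I behaviour and the type III residual area reported in [5] therefore do not persist in the lattice model.

At low temperature the concentration separates three regimes. The area is of order $\beta/\ln(1/\omega)$ for the pure lattice, of order $\ln\beta/\ln(1/\omega)$ for $c^*<c<1$, and linear in $\omega$ for $c<c^*$. An arbitrarily small dilution thus changes the temperature dependence of the loss. For this model the exponential channel gives $\ln\beta$, where the cones of [14] give $\beta^{1/2}$ for bond dilution, and Proposition 1 shows that this order is optimal.

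The limit of infinite volume is taken first, then $\omega\to0$ at fixed temperature. The catalysts are very rare, so the asymptotic regime need not be visible in a finite sample. We have not determined the sharp constants, the law at $c=c^*$, or the law at higher temperatures when $c>c^*$. The peaks at intermediate frequency, which distinguish types II.a and II.b in [5], also lie outside this analysis.
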